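\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[numbers]{natbib}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\En}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\p}{\mathbf{p}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\pred}{\widehat{y}}
\newcommand{\loss}{\boldsymbol{\ell}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Hsq}{H_{\mathrm{sq}}}

\begin{document}

\title{Short Proofs of Entropy Bounds for Sequential Probability Assignment}
\author{Claude}
\date{Autonomous unpublished manuscript}
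\maketitle

\begin{abstract}
Rakhlin and Sridharan \cite{RS15} bounded the minimax regret under logarithmic loss by a sum that contains two sequential entropy integrals, one sub-Gaussian and one sub-exponential. We prove this bound, with smaller constants, without minimax duality, martingale inequalities, or chaining. One cover, at half the truncation level, suffices for every class and every choice of parameters, and the sub-Gaussian integral disappears. We also give short proofs of the two theorems from which the bound was originally assembled. There, the sub-exponential integral disappears.

Finally, we show that chaining can be performed on the Shtarkov sum itself, with one application of H\"older's inequality per scale. This removes the additive cost of truncation and gives the square-root entropy bound of \cite{JPR25} without its logarithmic factors.
\end{abstract}

\section{Introduction}

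A forecaster is asked to assign probabilities to bits $y_1,\ldots,y_n$ that arrive one at a time. Before round $t$ it is shown side information $x_t$ from a known nonempty set $\X_t(h_{1:t-1})\subseteq\X$, which may depend on the history $h_{1:t-1}=(x_{1:t-1},y_{1:t-1})$. It then announces $\pred_t\in[0,1]$ and suffers the loss
$$\loss(\pred_t,y_t)=-\log\pred_t[y_t],\qquad\text{where}\quad u[1]=u,\quad u[0]=1-u .$$
Given a nonempty class $\F$ of experts $f:\X\to[0,1]$, the minimax regret is
$$V_n(\F)=\sup_{x_1}\inf_{\pred_1}\max_{y_1}\cdots\sup_{x_n}\inf_{\pred_n}\max_{y_n}\left\{\sum_{t=1}^n\loss(\pred_t,y_t)-\inf_{f\in\F}\sum_{t=1}^n\loss(f(x_t),y_t)\right\}.$$
Allowing a randomized choice of $y_t$, as in \cite{RS15}, does not change this value.

Our subject is the main upper bound of Rakhlin and Sridharan \cite{RS15}. Fix $\delta\in(0,1/2)$, put $\cD=[\delta,1-\delta]$, and let $\F^\delta$ consist of the experts clipped to $\cD$. Clipping costs at most $-\log(1-\delta)\le2\delta$ per round, so $V_n(\F)\le V_n(\F^\delta)+2n\delta$. Theorems 1 and 4 of \cite{RS15} together state that
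\begin{align}
\label{eq:target}
V_n(\F^\delta)\le 2n\delta\log\frac1\delta+\sup_{\x}\inf_{0<\alpha\le\gamma}\left\{\frac{H(\gamma)}{\delta\log\frac{17}{16}}+\frac{4n\alpha}{\delta}+30\sqrt{\frac{2n}{\delta}}\int_\alpha^\gamma\!\sqrt{H(\rho)}\,d\rho+\frac8\delta\int_\alpha^\gamma\! H(\rho)\,d\rho\right\},
\end{align}
where $H(\rho)$ is the sequential entropy of $\F^\delta$ on the tree $\x$, defined in the next section. Their proof passes to the dual game, linearizes the loss to obtain an offset process, establishes two maximal inequalities, and chains over specially pruned difference trees. Foster et al.\ \cite{FKLMS18} lowered the coefficient of $H(\gamma)$ to one, again by chaining. Jia, Polyanskiy, and Rakhlin \cite{JPR25} recover \eqref{eq:target} up to logarithmic factors from a bound in terms of square-root entropy, which they prove by symmetrization and chaining of an offset process with unbounded coefficients.

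Section~\ref{sec:main} proves \eqref{eq:target} with none of these tools. The whole argument consists of a backward induction, a sum over one cover, and a comparison with three cases. The later sections are not needed for it. Section~\ref{sec:offset} proves Theorems 1 and 4 of \cite{RS15} individually, since they carry information beyond \eqref{eq:target}. Section~\ref{sec:holder} introduces a form of chaining that involves no stochastic process and removes the term $2n\delta\log(1/\delta)$. No proof below relies on an outside result. We do not revisit the lower bound or the algorithm of \cite{RS15}.

We close the introduction with the origins of the ingredients. The nearest work to Section~\ref{sec:main} is that of Liu, Attias, and Roy \cite{LAR24}. They extended Shtarkov's formula \cite{Shtarkov87} to side information, by a minimax theorem and a limiting argument, and deduced the single-scale estimate \eqref{eq:single} with a smoothing device from \cite{BFR23,WHGS23}. We use their forecaster and their derivation of \eqref{eq:single}. Bilodeau, Foster, and Roy \cite{BFR20} had shown earlier that a single-scale bound matches or improves the rates of \eqref{eq:target} when the entropy is logarithmic or polynomial. What we add in Section~\ref{sec:main} is that \eqref{eq:target} itself follows, constants included, for every entropy function, and that duality can be avoided throughout. Chaining for logarithmic loss goes back to \cite{OH99,CL99}, and sequential chaining to \cite{RST14}. We have not found the argument of Section~\ref{sec:holder} in the literature.

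\section{A Single Scale Suffices}
\label{sec:main}

A $\Z$-valued \emph{tree} $\z$ is a sequence of maps $\z_t:\{0,1\}^{t-1}\to\Z$, $t=1,\ldots,n$. For a \emph{path} $y\in\{0,1\}^n$ we abbreviate $\z_t(y_{1:t-1})$ to $\z_t(y)$. An $\X$-valued tree $\x$ is \emph{consistent} if $\x_t(y)\in\X_t(\x_1(y),\ldots,\x_{t-1}(y),y_{1:t-1})$ for all $t$ and $y$. Suprema over $\x$ always range over consistent trees.

\begin{definition}[\cite{RST14}]
\label{def:cover}
A set $V$ of real-valued trees is a \emph{$\rho$-cover} of $\G\subseteq\mathbb{R}^\Z$ on $\z$ if for each $g\in\G$ and each path $y$, some $\bv\in V$ satisfies $\max_t|\bv_t(y)-g(\z_t(y))|\le\rho$. The least size of such a set is $\cN_\infty(\G,\rho,\z)$, and its logarithm is the \emph{sequential entropy}.
\end{definition}

For a bounded class the entropy is finite and nonincreasing in $\rho>0$. If the class takes values in a closed interval, a cover remains a cover after being clipped to that interval, and we always assume this has been done.

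The link between regret and trees is the \emph{Shtarkov sum}
$$S(\F,\x)=\sum_{y\in\{0,1\}^n}\ \sup_{f\in\F}\ \prod_{t=1}^n f(\x_t(y))[y_t].$$

\begin{lemma}[\cite{LAR24}]
\label{lem:shtarkov}
For any class $\F$, we have $V_n(\F)\le\sup_\x\log S(\F,\x)$.
\end{lemma}

The Appendix proves the lemma in one paragraph by backward induction. We turn to the main bound.

\begin{theorem}
\label{thm:main}
Let $\F\subseteq[0,1]^\X$ and $\delta\in(0,1/2)$. With $H(\rho)=\log\cN_\infty(\F,\rho,\x)$,
$$V_n(\F)\le n\delta+\sup_\x\inf_{0<\alpha\le\gamma}\left\{H(\gamma)+\frac{4n\alpha}{\delta}+\frac4\delta\int_\alpha^\gamma H(\rho)\,d\rho\right\}.$$
\end{theorem}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Fix $\x$, $\alpha$, and $\gamma$. By Lemma~\ref{lem:shtarkov} it is enough to bound $\log S(\F,\x)$. Let $V$ be a smallest $(\delta/2)$-cover of $\F$ on $\x$. Then
$$S(\F,\x)\le\sum_{\bv\in V}\sum_y\prod_{t=1}^n\Big(\bv_t(y)[y_t]+\frac\delta2\Big)=|V|(1+\delta)^n,$$
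where the equality follows by summing over $y_n,y_{n-1},\ldots,y_1$ in turn. Hence
\begin{align}
\label{eq:single}
\log S(\F,\x)\le n\delta+H(\delta/2).
\end{align}
If $\gamma\le\delta/2$, then $H(\delta/2)\le H(\gamma)$ and we are done. If $\alpha\ge\delta/4$, the trivial bound $S(\F,\x)\le2^n$ gives $\log S(\F,\x)\le4n\alpha/\delta$. In the remaining case $[\delta/4,\delta/2]\subseteq[\alpha,\gamma]$, so $H(\delta/2)\le\frac4\delta\int_\alpha^\gamma H(\rho)\,d\rho$.
\end{proof}

To obtain \eqref{eq:target}, apply Theorem~\ref{thm:main} to $\F^\delta$. Since $2\log(1/\delta)>1$ and $\delta\log\frac{17}{16}<1$, each term is at most its counterpart in \eqref{eq:target}, and the integral of $\sqrt H$ is not used.

\section{The Offset Process}
\label{sec:offset}

We now consider the two halves of \eqref{eq:target} separately. For a $[0,1]$-valued tree $\p$, let $\En$ denote expectation over a path in which $y_t$ is Bernoulli with mean $\p_t(y)$ given the past. Let $\eta(p,1)=-1/p$ and $\eta(p,0)=1/(1-p)$, so that $\eta(p,b)$ is the derivative of $\loss(\cdot,b)$ at $p$.

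\begin{theorem}[Theorem 1 in \cite{RS15}]
\label{thm:value}
For any class $\F$,
$$V_n(\F^\delta)\le\sup_{\x,\p}\En\sup_{f\in\F^\delta}\sum_{t:\,\p_t(y)\in\cD}\Big[\eta(\p_t(y),y_t)\big(\p_t(y)-f(\x_t(y))\big)-\tfrac12\big(\p_t(y)-f(\x_t(y))\big)^2\Big]+2n\delta\log\frac1\delta .$$
\end{theorem}

The statement in \cite{RS15} centers $f$ at an arbitrary $[0,1]$-valued tree $\boldsymbol{\mu}$ and takes a further supremum. It follows from the one above by choosing $\boldsymbol{\mu}=\p$. In place of duality, the proof uses the fact that Shtarkov's distribution has the same regret on every path, as in \cite{CL99}.

\begin{theorem}[Strengthening of Theorem 4 in \cite{RS15}]
\label{thm:offset}
Let $\G\subseteq[-1,1]^\Z$, let $\z$ be a $\Z$-valued tree, and put $H(\rho)=\log\cN_\infty(\G,\rho,\z)$. For any $[0,1]$-valued tree $\p$, any $K>0$, and any $0<\alpha\le\gamma$,
$$\En\sup_{g\in\G}\sum_{t:\,\p_t(y)\in\cD}\Big[\eta(\p_t(y),y_t)g(\z_t(y))-Kg(\z_t(y))^2\Big]\le\frac{H(\gamma)}{\delta\log(1+K)}+8n\alpha+18\sqrt{\frac{2n}{\delta}}\int_\alpha^\gamma\sqrt{H(\rho)}\,d\rho .$$
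\end{theorem}

The original has $\log(1+K/8)$, $4n\alpha/\delta$, and $30$ where we have $\log(1+K)$, $8n\alpha$, and $18$. It also has the additional term $\frac8\delta\int_\alpha^\gamma H$. Our proof is still a chaining argument in the manner of \cite{RST14,RS15}, but it needs only one maximal inequality. Although $|\eta|$ can be as large as $1/\delta$, its mean is $2$, and this trivial bound takes over where the sub-exponential regime would begin. In addition, moving the coarsest cover toward zero makes the offset comparison pointwise, and clipping replaces the pruning of difference trees.

The following notion keeps track of the choices made from a cover.

\begin{definition}
A \emph{selection} $A$ assigns a real-valued tree $A^y$ to every path $y$. We write $\#A$ for the number of distinct trees it uses and $A_t(y)$ for $A^y_t(y)$.
\end{definition}

Unlike the label of a tree, $A_t(y)$ may depend on all of $y$. Functions act on selections node by node: $\phi(A,B)$ assigns to $y$ the tree $\phi(A^y,B^y)$. In particular, $\#\phi(A,B)\le\#A\cdot\#B$.

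\section{Chaining by H\"older's Inequality}
\label{sec:holder}

Theorems~\ref{thm:main} and \ref{thm:value} both pay at least $n\delta$. To avoid this cost, we chain the Shtarkov sum directly. Following \cite{JPR25}, consider the metric
$$d(u,w)=\max_{b\in\{0,1\}}\Big|\sqrt{u[b]}-\sqrt{w[b]}\Big|$$
on $[0,1]$. Let $\Hsq(\rho)$ be the sequential entropy of $\F$ on $\x$ when Definition~\ref{def:cover} is read with $[0,1]$-valued trees and with distances measured by $d$.

For $s\ge0$, let $T_su=(u+s)/(1+2s)$. For a selection $A$ of $[0,1]$-valued trees, define
$$P_A(y)=\prod_{t=1}^nA_t(y)[y_t],\qquad R(A)=\sup_{s\ge0}\ \log\sum_yP_{T_sA}(y).$$
A single tree defines a probability distribution on paths, and $T_su\to1/2$ as $s\to\infty$. Therefore
\begin{align}
\label{eq:count}
0\le R(A)\le\log\#A .
\end{align}

\begin{lemma}
\label{lem:link}
Let $\eps>0$, and let $A,B$ be selections of $[0,1]$-valued trees with $d(A_t(y),B_t(y))\le\eps$ for all $t,y$. With $L=\log(\#A\cdot\#B)$,
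$$R(B)\le R(A)+\eps\min\big\{2\sqrt2\,n,\ 7\sqrt{nL}\big\}.$$
\end{lemma}

The idea is to write $B$ as a geometric mean, with weights $1-\theta$ and $\theta$, of a smoothed copy of $A$ and a third selection $C$ extrapolated from $A$ through $B$. Normalizing $C$ costs $O(n\eps^2/\theta)$. H\"older's inequality then charges only $\theta L$ for the size of $C$, and we balance the two costs. The normalization is a R\'enyi divergence of order $1/\theta$, as in the usual change-of-measure inequality. Smoothing by a different amount at each scale plays the role of adaptive truncation in bracketing arguments \cite{Ossiander87}.

Summing Lemma~\ref{lem:link} over dyadic scales gives the next theorem, which appears in \cite{JPR25} with additional factors logarithmic in $n$.

\begin{theorem}
\label{thm:sqrt}
For any $\F\subseteq[0,1]^\X$,
$$V_n(\F)\le\sup_\x\inf_{0<\alpha\le\gamma}\left\{\Hsq(\gamma)+8\sqrt2\,n\alpha+60\sqrt n\int_\alpha^\gamma\sqrt{\Hsq(\rho)}\,d\rho\right\}.$$
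\end{theorem}

On $\cD$ we have $d(u,w)\le|u-w|/(2\sqrt\delta)$. For the class $\F^\delta$ this gives $\Hsq(\rho/(2\sqrt\delta))\le H(\rho)$, with $H$ as in \eqref{eq:target}. Changing variables and using $\sqrt{2/\delta}\le1/\delta$, we obtain
$$V_n(\F^\delta)\le\sup_\x\inf_{0<\alpha\le\gamma}\left\{H(\gamma)+\frac{4n\alpha}{\delta}+30\sqrt{\frac n\delta}\int_\alpha^\gamma\sqrt{H(\rho)}\,d\rho\right\}.$$
This again implies \eqref{eq:target}, now without the term $2n\delta\log(1/\delta)$ and without the integral of $H$.

\section{Example: Monotone Experts}

Suppose that $f(\x_t(y))$ is nondecreasing in $t$ for every expert, consistent tree, and path. For such classes, \cite{RS15} obtains the rate $n^{3/5}$ up to logarithmic factors.

Write $f(\x_t(y))=\sin^2\varphi_t$ with $\varphi_t\in[0,\pi/2]$, and round each $\varphi_t$ down to a multiple of $\rho$. This moves each forecast by at most $\rho$ in the metric $d$. The rounded sequence is determined by the times, if any, at which it first reaches each of at most $2/\rho$ positive levels. Viewing such sequences as trees that ignore the path, we get $\Hsq(\rho)\le(2/\rho)\log(n+1)$. Theorem~\ref{thm:sqrt}, with $\alpha\to0$ and $\gamma=(\log(n+1)/n)^{1/3}$, yields
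$$V_n(\F)=O\big(n^{1/3}\log^{2/3}n\big).$$
For experts that depend only on time, the algorithm of \cite{KKM16} attains this rate.

\section{Discussion and Open Questions}

Either integral in \eqref{eq:target} can be deleted. If the integral of $H$ is kept, the bound is a single-scale statement, because the cost of truncation already pays for rounding at scale $\delta/2$. Chaining becomes useful when that cost is not paid, as in Theorems~\ref{thm:offset} and \ref{thm:sqrt}.

The forecaster behind Lemma~\ref{lem:shtarkov} is explicit but inefficient. The proof of Lemma~\ref{lem:link} suggests instead a fixed average of Bayesian mixtures, one for each scale. We do not know for which classes this can be made efficient, as was done for square loss and H\"older balls in \cite{GG15}.

\appendix

\section{Proofs}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:shtarkov}}]
Fix $\beta>0$, whose only role is to prevent division by zero. Define a function on histories, from length $n$ down to length $0$, by
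$$\Phi(h_{1:n})=\beta+\sup_{f\in\F}\prod_{t=1}^nf(x_t)[y_t],\qquad\Phi(h_{1:t-1})=\sup_{x\in\X_t(h_{1:t-1})}\ \sum_{b\in\{0,1\}}\Phi(h_{1:t-1},x,b).$$
The suprema below the two children of a node are taken independently of each other, so unrolling the recursion gives $\Phi(\emptyset)=2^n\beta+\sup_\x S(\F,\x)$. Let the forecaster choose $\pred_t[b]$ proportional to $\Phi(h_{1:t-1},x_t,b)$. Then $\pred_t[y_t]\ge\Phi(h_{1:t})/\Phi(h_{1:t-1})$, and hence $\prod_t\pred_t[y_t]\ge\Phi(h_{1:n})/\Phi(\emptyset)$. The regret is therefore at most $\log\Phi(\emptyset)$. Let $\beta\to0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:value}}]
Fix $\x$. The summands of $S(\F^\delta,\x)$ are positive. Normalize them to a distribution on paths, and let $\p$ be its tree of conditional probabilities. On every path,
$$\log S(\F^\delta,\x)=\sup_{f\in\F^\delta}\sum_{t=1}^n\big[\loss(\p_t(y),y_t)-\loss(f(\x_t(y)),y_t)\big].$$
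Since $\loss(\cdot,b)$ has second derivative at least $1$, we have $\loss(p,b)-\loss(a,b)\le\eta(p,b)(p-a)-\frac12(p-a)^2$. Apply this to the terms with $\p_t(y)\in\cD$.

If $\p_t(y)\notin\cD$, one outcome has conditional probability $q<\delta$. When that outcome occurs, the $t$th term is at most $\log(1/q)$. Otherwise the term is negative, since no expert in $\F^\delta$ assigns probability above $1-\delta$. This bound does not depend on $f$, and its conditional mean is
$$q\log\frac1q=q\log\frac1\delta+q\log\frac\delta q\le\delta\log\frac1\delta+\frac\delta e\le2\delta\log\frac1\delta .$$
Take expectations and apply Lemma~\ref{lem:shtarkov}.
\end{proof}

The two chaining proofs use the scales $\gamma_j=2^{-j}\gamma$. For any nonincreasing $\psi\ge0$, comparing the $j$th term with the integral over $[\gamma_j/2,\gamma_j]$ gives
\begin{align}
\label{eq:dyadic}
\sum_{j\ge0:\ \gamma_j\ge2\alpha}\gamma_j\psi(\gamma_j)\le2\int_\alpha^\gamma\psi(\rho)\,d\rho .
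\end{align}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:offset}}]
We omit the argument $y$. Let $I_t$ be the indicator of $\p_t\in\cD$. Put $\xi_t=\eta(\p_t,y_t)$ if $I_t=1$, and $\xi_t=0$ otherwise. With $\En_t$ denoting expectation given $y_{1:t-1}$,
$$\En_t\xi_t=0,\qquad|\xi_t|\le1/\delta,\qquad\En_t\xi_t^2\le2I_t/\delta,\qquad\En_t|\xi_t|\le2 .$$
Let $c>0$, $\kappa=\log(1+c)$, and $\lambda=\delta\kappa$. Since $k!\ge2(k-1)!$ for $k\ge2$, the exponential series gives $e^a\le1+a+ca^2/(2\kappa)$ for $|a|\le\kappa$. For a $[-1,1]$-valued tree $\bv$ it follows that $\En_te^{\lambda\xi_t\bv_t}\le e^{\lambda cI_t\bv_t^2}$, and so $\En\exp\big(\lambda\sum_t(\xi_t\bv_t-cI_t\bv_t^2)\big)\le1$. Summing over the trees used by a $[-1,1]$-valued selection $A$ and applying Jensen's inequality, we get
\begin{align}
\label{eq:maximal}
\En\sum_t\big(\xi_tA_t-cI_tA_t^2\big)\le\frac{\log\#A}{\delta\log(1+c)} .
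\end{align}

Next, let $A,B$ be selections with $|B_t-A_t|\le\eps$ for all $t,y$, and let $L=\log(\#A\cdot\#B)$. We claim that
\begin{align}
\label{eq:increment}
\En\sum_t\xi_t(B_t-A_t)\le3\eps\sqrt{nL/\delta}.
\end{align}
If $L=0$, the sum is a martingale and has mean zero. Otherwise put $c=\sqrt{L/(n\delta)}$, so that the right side equals $3\eps cn$. For $c>2$ the claim follows from $\En|\xi_t|\le2$. For $c\le2$, apply \eqref{eq:maximal} to $(B-A)/\eps$ clipped to $[-1,1]$. Clipping does not alter the values $(B_t-A_t)/\eps$, and $\log(1+c)\ge c/2$. Thus the left side of \eqref{eq:increment} is at most $\eps\big(cn+2L/(c\delta)\big)=3\eps cn$.

Now choose any $g^y\in\G$ for each path, and let $G^y=g^y\circ\z$. It suffices to bound $\En\sum_t(\xi_tG_t-KI_tG_t^2)$. For $j\ge0$, a smallest $\gamma_j$-cover provides a selection $A^{(j)}$ with $|A^{(j)}_t-G_t|\le\gamma_j$ and $\log\#A^{(j)}\le H(\gamma_j)$. Obtain $A^{(-1)}$ from $A^{(0)}$ by the map $a\mapsto\mathrm{sign}(a)\max\{|a|-\gamma,0\}$. Then
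$$|A^{(-1)}_t|\le|G_t|,\qquad|A^{(-1)}_t-G_t|\le\gamma_{-1},\qquad\log\#A^{(-1)}\le H(\gamma).$$
Let $N$ be the least $j\ge-1$ with $\gamma_j<4\alpha$. On every path,
$$\sum_t\big(\xi_tG_t-KI_tG_t^2\big)\le\sum_t\Big(\xi_tA^{(-1)}_t-KI_t\big(A^{(-1)}_t\big)^2\Big)+\sum_{j=0}^N\sum_t\xi_t\big(A^{(j)}_t-A^{(j-1)}_t\big)+4\alpha\sum_t|\xi_t| .$$
By \eqref{eq:maximal}, the first sum has mean at most $H(\gamma)/(\delta\log(1+K))$. The last term has mean at most $8n\alpha$. By \eqref{eq:increment} with $\eps=3\gamma_j$ and $L\le2H(\gamma_j)$, level $j$ contributes at most $9\gamma_j\sqrt{2nH(\gamma_j)/\delta}$. Since $\gamma_j\ge2\alpha$ for $0\le j\le N$, inequality \eqref{eq:dyadic} completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:link}}]
The maps $T_s$ are closed under composition, so $R(T_sA)\le R(A)$. They do not increase $d$, because $(T_su)[b]=(u[b]+s)/(1+2s)$. Thus $(T_sA,T_sB)$ also satisfies the hypothesis, with $L$ no larger, and it suffices to prove the bound with $\log\sum_yP_B(y)$ in place of $R(B)$.

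Given $\theta>0$ and $u\in[0,1]$, put $s=\eps^2/\theta$ and $\bar u_b=u[b]+s=(1+2s)(T_su)[b]$. If $d(u,w)\le\eps$, the Cauchy--Schwarz inequality gives
\begin{align}
\label{eq:ratio}
w[b]\le\big(\sqrt{u[b]}+\eps\big)^2\le(1+\theta)\bar u_b .
\end{align}
Hence $P_B\le e^{n(\theta+2s)}P_{T_sA}$, and the choice $\theta=\sqrt2\eps$ proves the first bound.

We turn to the second bound. If $L\le12n\eps^2$, it follows from \eqref{eq:count}, since $R(B)\le L\le\eps\sqrt{12nL}$. Otherwise take $\theta=\eps\sqrt{12n/L}<1$, so that $s\ge\eps^2$. For arbitrary $u,w\in[0,1]$, define $Z>0$ and $r=r(u,w)\in[0,1]$ by
$$Z=\sum_b\bar u_b\Big(\frac{w[b]}{\bar u_b}\Big)^{1/\theta},\qquad r[b]=\frac{\bar u_b}{Z}\Big(\frac{w[b]}{\bar u_b}\Big)^{1/\theta}.$$
Rearranging,
\begin{align}
\label{eq:mean}
w[b]=Z^\theta(1+2s)^{1-\theta}\,\big((T_su)[b]\big)^{1-\theta}\,r[b]^\theta .
\end{align}
Suppose $d(u,w)\le\eps$, and let $a_b=(w[b]-u[b])/(\theta\bar u_b)$. Then $w[b]/\bar u_b\le1+\theta a_b$, which together with \eqref{eq:ratio} yields
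$$(w[b]/\bar u_b)^{1/\theta}\le e^{\min\{a_b,1\}}\le1+a_b+a_b^2 .$$
Moreover, $\sum_b\bar u_ba_b=0$ and $(w[b]-u[b])^2\le\eps^2\big(2\sqrt{u[b]}+\eps\big)^2\le5\eps^2\bar u_b$. Therefore $Z\le1+2s+10\eps^2/\theta^2$, and
$$Z^\theta(1+2s)^{1-\theta}\le\exp\big(2s+10\eps^2/\theta\big)=\exp\big(12\eps^2/\theta\big).$$
Let $C=r(A,B)$, so that $R(C)\le L$ by \eqref{eq:count}. Multiplying \eqref{eq:mean} along a path gives
$$P_B(y)\le e^{12n\eps^2/\theta}\,P_{T_sA}(y)^{1-\theta}P_C(y)^\theta .$$
By H\"older's inequality,
\[
\log\sum_yP_B(y)\le\frac{12n\eps^2}{\theta}+(1-\theta)R(A)+\theta L\le R(A)+2\eps\sqrt{12nL}\le R(A)+7\eps\sqrt{nL}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:sqrt}}]
Fix $\x$, $\alpha$, and $\gamma$. Choose any $f^y\in\F$ for each path, and let $F^y=f^y\circ\x$. The Shtarkov sum is the supremum of $\sum_yP_F(y)$ over such choices, so by Lemma~\ref{lem:shtarkov} it suffices to bound $R(F)$.

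For $j\ge0$, a smallest $\gamma_j$-cover in the metric $d$ provides a selection $A^{(j)}$ with $d(A^{(j)}_t(y),F_t(y))\le\gamma_j$ and $\log\#A^{(j)}\le\Hsq(\gamma_j)$. Let $N$ be the least $j\ge0$ with $\gamma_j<4\alpha$. Apply \eqref{eq:count} to $A^{(0)}$. Apply Lemma~\ref{lem:link} to $(A^{(j-1)},A^{(j)})$, with $\eps=3\gamma_j$ and $L\le2\Hsq(\gamma_j)$, and then to $(A^{(N)},F)$, with $\eps=4\alpha$. This gives
$$R(F)\le\Hsq(\gamma)+21\sqrt{2n}\sum_{j=1}^N\gamma_j\sqrt{\Hsq(\gamma_j)}+8\sqrt2\,n\alpha .$$
Since $\gamma_j\ge2\alpha$ for $1\le j\le N$ and $42\sqrt2<60$, the theorem follows from \eqref{eq:dyadic}.
\end{proof}

\end{document}
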